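\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}\newcommand\cP{\mathcal P}\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}\newcommand\cU{\mathcal U}\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}\newcommand\cY{\mathcal Y}\newcommand\cZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}\newcommand\PP{\mathbb P}\newcommand\TT{\mathbb T}
\newcommand\gm{\mathbb G_{\mathrm m}}\newcommand\fS{\mathfrak S}
\newcommand\Mbar{\overline{\mathcal M}}
\newcommand\Mt{\widetilde{\mathcal M}}\newcommand\Ct{\widetilde{\mathcal C}}
\DeclareMathOperator\ch{CH}\DeclareMathOperator\Sym{Sym}
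\DeclareMathOperator\Proj{Proj}\DeclareMathOperator\el{el}

\begin{document}

\title{The Chow ring of $\Mbar_{3,1}$ away from the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find generators and relations for the Chow ring with $\ZZ[1/2]$-coefficients of $\Mbar_{3,1}$, the moduli stack of stable $1$-pointed curves of genus $3$. The base field is arbitrary; if its characteristic is $3$, $5$ or $7$, we invert that prime too. This extends Pernice's description of the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

Few moduli spaces of stable curves of genus at least two have a Chow ring that is known by generators and relations. With rational coefficients, Mumford \cite{Mum} treated $\Mbar_2$, and Faber treated $\Mbar_{2,1}$ in his thesis and $\Mbar_3$ in \cite{Fab}. The Betti numbers of $\Mbar_{3,1}$ are computed in \cite{GL}. Canning and Larson \cite{CL} proved that its rational Chow ring is tautological and isomorphic to its cohomology.

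With the integral Chow rings of Edidin and Graham \cite{EG} the problem is harder. It is solved for $\Mbar_2$ by Larson \cite{Lar} (see also \cite{DV}) and for $\Mbar_{2,1}$ by Di Lorenzo, Pernice and Vistoli \cite{DPV}. In genus $3$, it is solved for smooth quartics in \cite{DFV}, and for $\mathcal M_3$ over $\mathbb C$ by Bishop \cite{Bis}. The result closest to ours is due to Pernice \cite{Per}, who presented the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients in characteristic different from $2,3,5,7$.

Both \cite{DPV} and \cite{Per} propose $\Mbar_{3,1}$ as a next case. We settle it away from the prime $2$. Let $\Bbbk$ be any field, let $p\geq0$ be its characteristic, and set
$$\Lambda=\ZZ[1/2]\ \text{ if }p\notin\{3,5,7\},\qquad \Lambda=\ZZ[1/(2p)]\ \text{ if }p\in\{3,5,7\}.$$

\begin{theorem*}
The Chow ring of $\Mbar_{3,1}$ over $\Bbbk$ with $\Lambda$-coefficients is the quotient of
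$$\Lambda[y,b,u,v,\delta_1,\delta_2,\delta_3,z,\theta_1,\theta_2,\theta_3]$$
by $37$ explicit relations, which do not depend on $\Bbbk$. Here
\begin{itemize}
\item[] $y,b,z,\delta_1,\theta_1$ have degree $1$,
\item[] $u,\delta_2,\theta_2$ have degree $2$,
\item[] $v,\delta_3,\theta_3$ have degree $3$,
\end{itemize}
and there are $2,14,15,5,1$ relations in codimension $2,3,4,5,6$ respectively. The first seven generators and $16$ of the relations present the Chow ring of $\Mbar_3$.
\end{theorem*}

The relations are listed in Theorem \ref{thm:main}; each fits on one line. The last assertion gives back the ring computed in \cite{Per}, and shows that the Chow ring with $\ZZ[1/6]$-coefficients is the same in characteristic $2$ and $3$. The proof uses neither the results of \cite{Per} nor a computer.

\subsection*{Pseudostable curves and the strategy of the proof}

We follow the plan of \cite{DPV} and \cite{Per}: enlarge the stack, patch together the Chow rings of its strata, and remove the curves that were added. From \cite{DPV} we also take the stack of curves with nodes and cusps, and the pinching construction.

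We stratify only by elliptic tails. The open stratum is then Schubert's stack of pseudostable curves \cite{Sch}. These curves, hyperelliptic or not, are complete intersections of degrees $2$ and $4$ in $\PP(1,1,1,2)$. This description is classical (see for instance \cite{ML}), and a related deformation of quartics to double conics is used in \cite{Bis}.

Three arguments keep the computation short. First, the classes supported on singularities worse than cusps are detected at four points with large stabilizers, so the higher singularities need not be classified. Second, the universal curve over the loci that we remove contributes few new cycles. Third, curves with three cusps, which stand in the way at the prime $3$, give no further relation. We prove this by moving them in families of curves with an automorphism of order $3$.

\subsection*{Future prospects}

We do not determine the integral Chow ring of $\Mbar_{3,1}$. We divide by $2$ to define the generator $y$, to choose one of two singular points, and to order two tails, and we expect the $2$-primary part to need more generators. We also leave open the $p$-primary part in characteristic $p=3,5,7$, where a singular point such as that of $Y^2=X^p-a$ may be inseparable over the base.

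\subsection*{Outline of the paper}

Section \ref{sec:1} introduces the strata and the generators. Section \ref{sec:2} treats pseudostable curves. Section \ref{sec:3} treats the other strata and glues them. In Section \ref{sec:4} we remove the cuspidal curves. Section \ref{sec:5} collects the relations and compares them with earlier work.

\section{Preliminaries and strategy}\label{sec:1}

\subsection*{Conventions and the gluing lemma}

All stacks are quotient stacks of finite type over $\Bbbk$, and $\ch$ denotes Chow groups with $\Lambda$-coefficients. We write $\alpha\sim\alpha'$ if two classes differ by a unit of $\Lambda$. Since $2$ is a unit, $\ch([X/\fS_2])=\ch(X)^{\fS_2}$.

A \emph{tower} is a composition of torsors under vector bundles; it induces an isomorphism on Chow groups. An \emph{envelope} is a proper representable morphism whose fiber over every field-valued point has a zero-cycle of degree invertible in $\Lambda$. Envelopes are stable under base change and surjective on Chow groups.

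Let $f\colon V'\to V$ be a finite equivariant map between representations of a torus, with $f(0)=0$ and no zero weight in $V'$. Pushing forward the class of the origin gives
\begin{equation}\label{eq:ratio}
f_*(1)=c_{\rm top}(V)/c_{\rm top}(V').
\end{equation}

We use the following form of the gluing lemma of \cite{DV,DPV}.

\begin{lemma}\label{lem:glue}
Let $X$ be a smooth connected stack with smooth strata $X_0,\dots,X_m$, such that each $X_0\cup\dots\cup X_i$ is open. Let $f\colon A\to\ch(X)$ be a ring homomorphism, and let $c_0=1,c_1,\dots,c_m\in A$ map to the classes of the closures of the strata.
\begin{enumerate}[\upshape(a)]
\item If every $f_i\colon A\to\ch(X_i)$ is surjective, then so is $f$.
\item Suppose that no $f_i(c_i)$ is a zero divisor \textup(the \emph{gluing condition}\textup). Then a class of degree $d$ which vanishes on all strata of codimension at most $d$ is zero.
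\item If both hypotheses hold and $c_i\ker f_i\subset(c_{i+1},\dots,c_m)$ for all $i$, then $f$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A class on $X_0\cup\dots\cup X_i$ which vanishes away from $X_i$ is the pushforward of some $\alpha\in\ch(X_i)$, and it restricts to $f_i(c_i)\alpha$ on $X_i$. Induction and the projection formula give (a) and (b). For (c), let $a=a_ic_i+\dots+a_mc_m$ lie in $\ker f$. Restricting to $X_i$ gives $a_i\in\ker f_i$, so $a\in(c_{i+1},\dots,c_m)$. Hence $a=0$ by induction.
\end{proof}

\subsection*{Cuspidal curves and their tails}

Let $\Mt_{g,n}$ be the stack of reduced connected $n$-pointed curves of genus $g$ with only nodes and ordinary cusps and with ample log canonical bundle \cite{DPV}. It is a smooth quotient stack, and its universal curve $\Ct_{g,n}$ is smooth. This holds in every characteristic, since the singular points deform independently and the Weierstrass family is versal for the cusp. We view $\Mbar_{3,1}$ as the preimage of $\Mbar_3$ in $\Ct_3$. All universal curves are denoted by $\pi$.

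The stack $\cW=\Mt_{1,1}$ is the quotient of the space of equations
\begin{equation}\label{eq:weier}
Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6
\end{equation}
by an extension of $\gm$ by a unipotent group with weights $1,2,3$. Thus $\ch(\cW)=\Lambda[t]$ with $t=\lambda_1=\psi_1$. The curve $Y^2=X^3$ gives an envelope $B\gm\to\cW$ of the cuspidal locus, of class $24t^2$ by \eqref{eq:ratio}. The complement $\cW'$ of the marked section in $\Ct_{1,1}$ also has Chow ring $\Lambda[t]$. After we move the point to $(0,0)$, the singular points form the locus $a_3=a_4=0$ of $\cW'$, of class $12t^2$. The cusps are cut out in it by $a_1^2+4a_2$.

Every separating node of a curve in $\Mt_3$ cuts off a curve in $\cW$, called a \emph{tail}. There are $k\leq3$ tails, and the rest of the curve is the \emph{core}. Let $\cP_k\subset\Mt_{3-k,k}$ be the open substack of curves without separating nodes. Let $\cU_k$ be its universal curve, with sections $D_1,\dots,D_k$. The stack $\cP_3$ is a point. The stacks $\cP_0,\cP_1,\cP_2$ classify pseudostable curves, and are proper with finite inertia in every characteristic \cite[Proposition 1.11]{CTV}. A core of positive genus is $2$-connected, so its dualizing sheaf is globally generated \cite[Theorem 3.3]{CFHR}.

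We stratify $\Mt_3$ by the stacks $\cY_k=[\cP_k\times\cW^k/\fS_k]$ of curves with $k$ tails. The preimage of $\cY_k$ in $\Ct_3$ is the disjoint union of
$$\cC_k=[\cU_k\times\cW^k/\fS_k],\qquad \Theta_k=[\cP_k\times\cW'\times\cW^{k-1}/\fS_{k-1}]\quad(k\geq1),$$
according to whether or not the point lies on the core. We order these strata as
$$\cC_0,\ \Theta_1,\ \cC_1,\ \Theta_2,\ \cC_2,\ \Theta_3,\ \cC_3.$$
Let $\delta_k$, $\theta_k$ and $e_k=\delta_k-\theta_k$ be the classes of the closures of $\cY_k$, $\Theta_k$ and $\cC_k$.

The curves with a tail form a normal crossing divisor, whose $i$-th branch has normal class $n_i=-\psi_i-t_i$. Write $\el_j$ for the elementary symmetric functions. On the strata with $k$ tails we then have
\begin{equation}\label{eq:restr}
\delta_j=\el_j(n_1,\dots,n_k),\qquad \theta_j=\sum_i\vartheta_i\el_{j-1}(n_l:l\neq i).
\end{equation}
Here $\vartheta_i$ is the class of the divisor swept out by the $i$-th tail. So $\vartheta_i=D_i$ on $\cC_k$, while on $\Theta_k$ we have $\vartheta_1=n_1$ and $\vartheta_i=0$ for $i>1$. On $\cY_3$ and $\cC_3$, sums over tails are to be read as transfers.

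\subsection*{The generators}

Let $\lambda_i$ be the Chern classes of the Hodge bundle, $\psi=c_1(\omega_\pi)$ and $\kappa_1=\pi_*\psi^2$. We set
$$b=\lambda_1+\delta_1,\qquad y=\tfrac12(\kappa_1+\delta_1)-b,\qquad z=\psi+\theta_1,$$
and we define $u$ and $v$ by the identity of polynomials
\begin{equation}\label{eq:uv}
X^3-\lambda_1X^2+\lambda_2X-\lambda_3=(X-y)\big((X+y+\delta_1)(X-b)+u+\delta_2\big)+\delta_3-v.
\end{equation}
We use the abbreviations
\begin{equation}\label{eq:abbr}
\begin{gathered}
w=y+b,\qquad H=2y-b,\qquad \xi=3y-b,\qquad \mu=\theta_1e_1-\theta_2,\\
\phi=u+(z+y)(z-b),\qquad \sigma=\phi+(2z-y)(3z-y).
\end{gathered}
\end{equation}
Pinching each marked point into a cusp \cite{DPV} gives morphisms $\cP_k\to\cP_0$ and $\cU_k\to\cU_0$. Our generators are modeled on the pseudostable Hodge classes of \cite{CGRVW}, as the next lemma reflects.

\begin{lemma}\label{lem:restr}
Let $k=1,2$. On $\cP_k\times\cW^k$ we have $y=\psi_i$ for all $i$, and $u=v=0$. The Hodge bundle of the core has Chern roots $y,b$ if $k=1$, and first Chern class $y=-b$ if $k=2$. On $\cY_k$ and $\cC_k$, the classes $y,b,u,v,z$ are the pullbacks of the same classes under pinching.
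\end{lemma}

\begin{proof}
Let $\lambda'$ and $\omega'$ be the first Chern classes of the Hodge bundle and of the dualizing sheaf of the core. Then $b=\lambda'-\sum\psi_i$ and $\kappa_1=\pi_*\omega'^2+\sum(\psi_i+t_i)$, so $2w=\pi_*\omega'^2$. If $k=1$, the dualizing sheaf is a quotient of the Hodge bundle. Hence $\pi_*\omega'^2=2\lambda'$, and $\psi_1$ is a Chern root. If $k=2$, then $\omega'=\lambda'=\psi_i$ and $w=0$. This gives $y$ and $b$, and \eqref{eq:uv} gives $u=v=0$.

The dualizing sheaf of the pinched curve pulls back to $\omega'+2\sum D_i=z$, and $\pi_*z^2=\pi_*\omega'^2$. The Chern roots of its Hodge bundle are those of the core together with the $-\psi_i$, that is, $y,b,-y$. The last assertion follows.
\end{proof}

The next lemma involves the group $\Gamma=\gm^3\rtimes\fS_3$, whose integral Chow ring over $\mathbb C$ is computed in \cite{Bis}.

\begin{lemma}\label{lem:three}
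On $\cY_3$ we have $y=b=v=0$, and
$$\ch(\cY_3)=\ch(B\Gamma)=\Lambda[u,\delta_1,\delta_2,\delta_3]/(3u,u\delta_1,u\delta_2).$$
Moreover $\ch(\cC_3)=\ch(\cY_3)[h]/(h^2+u)$, with
$$z=4h,\qquad\theta_1=3h,\qquad\theta_2=2h\delta_1,\qquad\theta_3=h\delta_2.$$
\end{lemma}

\begin{proof}
The description of $\cW$ gives $\ch(\cY_3)=\ch(B\Gamma)$. The normal bundle $N$ of $\cY_3$ is the dual of the Hodge bundle twisted by the sign character. The twist does not affect Chern classes, since $2$ is a unit. The class $\delta_3=c_3(N)$ is not a zero divisor: pullback along multiplication by the center, $\gm\times\Gamma\to\Gamma$, is injective and makes it a monic polynomial.

Let $u_0$ be the second Chern class of the permutation representation of $\fS_3$. Transfer from $\ZZ/3$ gives $\ch(B\fS_3)=\Lambda[u_0]/(3u_0)$. As $\delta_1$ and $\delta_2$ are transfers from $\gm^3\rtimes\fS_2$, they are killed by $u_0$.

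Stratify $[(N\smallsetminus0)/\Gamma]$ by the number $j$ of vanishing coordinates. The strata are $B(\fS_{3-j}\times(\gm^j\rtimes\fS_j))$. Their Chow rings are $\Lambda[u_0]/(3u_0)$, $\Lambda[\delta_1]$ and $\Lambda[\delta_1,\delta_2]$, and their closures have classes $1,\delta_1,\delta_2$. Lemma \ref{lem:glue} gives $u_0=c_2(N)-\delta_2$, and it gives the stated presentation modulo $\delta_3$, with $u_0$ in place of $u$. Since $\delta_3$ is not a zero divisor, the presentation holds.

There is no torsion in degree one, so $y=b=0$ can be checked on $\cW^3$. Then \eqref{eq:uv} gives $u=u_0$ and $v=0$. Finally, $\cC_3$ is the projectivization of the two-dimensional representation of $\fS_3$. Once a tail is singled out, its section has class $h$. So the remaining formulas follow from \eqref{eq:restr} and the projection formula.
\end{proof}

\section{The relations from pseudostable curves}\label{sec:2}

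\subsection*{Weighted complete intersections}

Let $E$ be a vector bundle of rank $3$ with local basis $x_1,x_2,x_3$, and let $L$ be a line bundle with local basis $Y$. Place them in degrees $1$ and $2$ in $\Sym(E\oplus L)$. Consider forms of degrees $2$ and $4$,
$$Q=sY+q(x),\qquad F=Y^2+f_2(x)Y+f_4(x),$$
regarded as homomorphisms from $\det E\otimes L^{-1}$ and from $L^2$ respectively. The stack $\cV$ of all $(E,L,Q,F)$ is a vector bundle of rank $28$ over $B(\mathrm{GL}_3\times\gm)$.

Let $\TT$ be the total space of $\cO(2)\otimes L^{-1}$ over the plane $\Proj\Sym E$. We call its fibers \emph{vertical} lines. The equations $Q=F=0$ in $\TT$ define a proper morphism $\pi\colon\cV_1\to\cV$.

A point of a geometric fiber is \emph{bad} unless the fiber is a curve there, with a smooth point, a node or a cusp. Let $\cB_1\subset\cV_1$ be the closed locus of bad points, $\cB=\pi(\cB_1)$ and $\cV^\circ=\cV\smallsetminus\cB$. With our twists, adjunction gives a canonical isomorphism $\omega\simeq\cO(1)$ over $\cV^\circ$. Hence the fibers have genus $3$ and no separating node, $E$ is their Hodge bundle, and we get a morphism $f\colon\cV^\circ\to\cP_0$.

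\begin{proposition}\label{prop:model}
The pullbacks $\ch(\cP_0)\to\ch(\cV^\circ)$ and $\ch(\cU_0)\to\ch(\pi^{-1}\cV^\circ)$ are isomorphisms.
\end{proposition}

\begin{proof}
Let $R$ be the canonical ring of a geometric point of $\cP_0$, and choose $x_1,x_2\in R_1$ without common zeros. Then $R$ is free over the polynomial ring in $x_1,x_2$, and it is Gorenstein by Serre duality. The quotient $R/(x_1,x_2)$ has Hilbert function $1,1,1,1$. Being Gorenstein, it has a basis $1,x_3,Y,x_3Y$. So $R$ is a quotient of a complete intersection $(Q,F)$ as above, and equals it by comparison of Hilbert series. The pieces $R_m$ commute with base change, so the same holds locally in families.

A lift of a family to $\cV^\circ$ therefore consists of a line bundle $L$, a map $L\to R_2$ such that $\Sym(R_1\oplus L)\to R$ is surjective, and a monic $F$ which generates the kernel together with its quadratic part. The generator $Q$ of the quadratic part is fixed by requiring that adjunction induce the tautological isomorphism $\omega\simeq\cO(1)$.

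Let $\mathcal H\subset\cP_0$ be the zero scheme of the determinant of $\Sym^2R_1\to R_2$. Over $\mathcal H$ the bundle $L$ is the cokernel of this map, and the choices of $L\to R_2$ and of $F$ are torsors under vector bundles of ranks $5$ and $7$. Away from $\mathcal H$ one first chooses a square root $L$ of the line bundle $M$ of quartic equations. The remaining choices are torsors of ranks $6$ and $6$. All fibers have dimension $12$, so $f$ is flat.

Over a stack $X$, the gerbe of square roots of $M$ is the complement of the zero section in $M\otimes L^{-2}$ over $X\times B\gm$. Multiplication by $c_1(M)-2c_1(L)$ is injective on the higher Chow groups of $X\times B\gm$, and its cokernel consists of those of $X$. Thus $f$ induces isomorphisms on all higher Chow groups over $\mathcal H$ and over its complement. We conclude by the long exact localization sequence \cite{EG} and the five lemma. The same proof applies after base change to $\cU_0$.
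\end{proof}

On $\cV$ put $b=c_1(E)$ and $y=c_1(L)$, and define $u,v$ by \eqref{eq:uv} with $\delta_j=0$. Then $\ch(\cV)=\Lambda[y,b,u,v]$. The stack $\cV_1$ is a tower over the universal plane. With $z=c_1(\cO(1))$ we get
$$\ch(\cV_1)=\ch(\cV)[z]/((z-y)\phi-v)=\Lambda[y,b,u,z].$$
It is a divisor of class $2z+y-b$ in the double plane $F=0$. Hence
\begin{equation}\label{eq:push}
\pi_*1=0,\qquad\pi_*z=4,\qquad\pi_*z^2=2w,\qquad\pi_*\phi=2\xi.
\end{equation}
In particular, the notation agrees with Section \ref{sec:1}.

\subsection*{Classes supported on bad points}

\begin{proposition}\label{prop:J1}
The image of $\ch(\cB_1)$ in $\ch(\cV_1)$ is the ideal
$$J_1=\big(z(z+y)\sigma,\ zu\sigma,\ yH\phi,\ Hv\big).$$
\end{proposition}

\begin{proof}
The forms $Q$ and $F$ are sections of line bundles $N_Q$ and $N_F$ on $\TT$, of classes $\nu_Q=2z+y-b$ and $\nu_F=4z-2y$. If $\ell_1,\ell_2,z$ are the Chern roots of $E$, the relative cotangent bundle $\Omega$ of $\TT$ has roots $\ell_1-z$, $\ell_2-z$ and $y-2z$. Its twist by a line bundle of class $\nu$ has top Chern class
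$$\epsilon(\nu)=(\nu+y-2z)\big(\phi+(\nu-\nu_Q)(\nu+y-z)\big).$$

Let $j\colon\cS\to\cV_1$ parametrize the lines $\cO(-1)$ in the kernel of the differential $N_Q^\vee\oplus N_F^\vee\to\Omega$. It is an envelope of the locus of singular points. The $1$-jets of $Q$ and $F$ at a point are arbitrary, so $\cS$ is a tower over a $\PP^1$-bundle over $\TT$. Let $\beta$ be the class of the divisor where the line is $N_Q^\vee$. Then
\begin{gather*}
\ch(\cS)=\ch(\cV_1)[\beta]/\big(\beta(\beta+\nu_F-\nu_Q)\big),\\
j_*\beta=\epsilon(\nu_Q)=H\phi,\qquad j_*1=\frac{\epsilon(\nu_F)-\epsilon(\nu_Q)}{\nu_F-\nu_Q}=\sigma.
\end{gather*}
The locus where both differentials vanish has class $\varpi=\epsilon(\nu_Q-\beta)$. Let $I$ be the kernel of the restriction from $\cS$ to $\cS^\circ=\cS\smallsetminus j^{-1}\cB_1$. We claim that
\begin{equation}\label{eq:I}
I=\big(\varpi,\ y\beta,\ z\beta,\ z(z+y),\ zu\big).
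\end{equation}

Clearly $\varpi\in I$. On the divisor $\beta$ we have $s=0$, and $q$ is a binary form singular at the point. The point is a node if $\partial F/\partial Y$ and the discriminant of $q$ are both nonzero, and it is bad otherwise. These two sections have classes $2z-y$ and $2(y-z)$. Hence $y\beta,z\beta\in I$.

On $\cS^\circ$ the discriminant of the quadratic part of a local plane equation is a section of $\omega^2$. It vanishes exactly at the cusps. So to prove $z(z+y),zu\in I$, it suffices to show that $z+y$ and $u$ vanish on an envelope of the locus of cusps. We use the envelope that marks the tangent direction.

At a cusp the surface $Q=0$ is smooth, and in local coordinates on it $F=\alpha\eta^2+\alpha'x^3+\cdots$ with $\alpha,\alpha'$ invertible. So the cotangent lines spanned by $x$ and $\eta$ have classes $2r$ and $3r$ for some $r$, and $-\nu_F=6r$. Adjunction gives $z=2r+3r-6r=-r$, and therefore $y=r$. The tangent direction is not vertical: for $s\neq0$ this is clear, and for $s=0$ the vertical line lies on the surface and meets the curve with multiplicity at most two. Hence we can take $\ell_1-z=2r$. The roots of $E$ are then $y,b,-y$, so $u=0$. This proves one inclusion in \eqref{eq:I}.

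For the other, consider the following pairs at the point $x_1=x_2=Y=0$. The first three have a node there and the last has a cusp, so they are points of $\cS^\circ$. Each is fixed by a diagonal torus of rank two, on which the monomials of $Q$ and $F$ have weights $b-y$ and $2y$. The last column is the kernel of the restriction from $\cS$ to the classifying stack of this torus.
$$
\begin{array}{llll}
Q&F&\text{torus}&\text{kernel}\\ \hline
x_1x_2&Y^2+Yx_3^2&y=z=0&(y,\ z,\ \beta+b)\\
Y&Y^2+x_1x_2x_3^2&z=0,\ 2y=b&(z,\ \beta,\ H)\\
x_2x_3&Y^2+Yx_1x_3&z=0,\ y=\ell_1&(z,\ \beta,\ \phi)\\
x_2x_3&Y^2+x_1^3x_3&y=\ell_1=-z&(z+y,\ u,\ \beta)
\end{array}
$$
An element $a\in I$ lies in all four kernels. The second and third give $a\in(z,\beta,H\phi)=(z,\beta,\varpi)$. Modulo $\varpi,y\beta,z\beta$ we can thus write $a=za'+\beta a''$, with $a'\in\Lambda[y,b,u,z]$ and $a''\in\Lambda[b,u]$. The first kernel forces $a''=0$, and then the fourth forces $a'\in(z+y,u)$. This proves \eqref{eq:I}.

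The ideal we want is $j_*I$. We have $j_*\varpi=0$, because $j$ contracts that locus. Also $\beta\varpi=\beta\epsilon(\nu_F)$ lies in $(y\beta,z\beta)$. So $j_*I$ is generated by $z(z+y)\sigma$, $zu\sigma$, $yH\phi$ and $zH\phi=yH\phi+Hv$.
\end{proof}

\subsection*{Curves with a bad point}

\begin{lemma}\label{lem:env}
The morphism $\cB_1\to\cB$ is an envelope.
\end{lemma}

\begin{proof}
Let $C$ be the fiber over a field-valued point of $\cB$. If $0<p\leq7$, then $p$ is a unit and we may assume that the field is perfect.

Suppose that $C$ is not a geometrically reduced curve. Then every point of $C$ is bad, or every point above some line or conic is bad. The maximal such line or conic is defined over the field, since $p>7$ or the field is perfect. We find a bad point of degree $1$, $2$ or $4$.

Suppose now that $C$ is a geometrically reduced curve. It has at most four components, so its $\delta$-invariants add up to at most $6$. A bad point has $\delta\geq2$. If there were three, $C$ would consist of four smooth rational curves of degree one meeting only at tacnodes. This is impossible, since by adjunction each of them meets the others in a scheme of length $3$. So there are one or two geometric bad points.

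They are separable when $p>7$. Indeed, for $s\neq0$ they lie in the singular scheme of a reduced quartic, which has length at most $9$. For $s=0$ they lie over the scheme $q=f_2^2-4f_4=0$, which has length $8$.
\end{proof}

Let $Y'\to Y$ be flat, with $Y'$ smooth. We say that a morphism $X\to Y$ is \emph{tame for $Y'$} if the flat pullbacks of classes on $X$ generate $\ch(X\times_YY')$ as a $\ch(Y')$-module. If $X$ has a tame envelope, or a stratification with tame strata, then $X$ is tame.

\begin{lemma}\label{lem:tame}
The stack $\cB$ is tame for $\cV_1\smallsetminus\cB_1\to\cV$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:env} it suffices to stratify $\cB_1$. Let $o$ be the bad point, with $x_1=x_2=Y=0$ at $o$. If $s=0$ and $q$ is geometrically a square, every point is bad and there is nothing to prove. The other strata are as follows.
\begin{enumerate}[(i)]
\item We have $s=0$, the conic $q$ has a node at $o$, and $F$ has a double root at $o$ on the vertical line.
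\item We have $s\neq0$, and $F$ has multiplicity at least $3$ at $o$ on the surface $Q=0$.
\item The surface $Q=0$ is smooth at $o$, and $F$ has multiplicity $2$ on it. Then $F\in I_Z^2+(Q)$ for a geometrically unique subscheme $Z$ of length two of the surface, supported at $o$. It is not vertical, since $F$ is monic. We pass to the envelope that marks $Z$.
\end{enumerate}
Let $X$ be one of these stacks, and let $X_0$ be the stack of data $(E,L,o)$, together with $Z$ in case (iii). Then $X$ is built from $X_0$ by open immersions and towers, by choosing first $Q$ and then $F$. Indeed, $F$ has to vanish on a subscheme of length $2$, $6$ or $6$, and the forms $f_2Y+f_4$ restrict onto all functions on that subscheme.

In each case $o$ is the only point of the curve on its vertical line. So $(x_1,x_2)\neq0$ at any other point $o'$ of the curve. In the first step we may add to $Q$ any quadratic form in $x_1,x_2$, and in the second we may add to $F$ any quartic form in $x_1,x_2$. Passing through $o'$ is therefore one more independent condition at each step. Hence $X\times_\cV(\cV_1\smallsetminus\cB_1)$ is built in the same way from the pullback of $\TT$ to $X_0$. Its Chow ring is generated by $\ch(X_0)$ and $z$.
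\end{proof}

Put $K=3(b^2+2y^2-2u)$, and consider the classes
\begin{equation}\label{eq:A2}
S=yH\xi,\quad T=3w(y^2+b^2)+(2y-9b)u+7v,\quad Hv,\quad y(\xi u+23v).
\end{equation}

\begin{proposition}\label{prop:P0}
The ring $\ch(\cP_0)$ is the quotient of $\Lambda[y,b,u,v]$ by $uK$, $vK$ and the classes \eqref{eq:A2}. Moreover
$$\ch(\cU_0)=\ch(\cP_0)[z]/\big((z-y)\phi-v,\ yH\phi,\ z(z+y)\sigma,\ zu\sigma\big).$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:model} and Lemma \ref{lem:env}, the ideal of relations of $\ch(\cP_0)$ is $\pi_*J_1$. By \eqref{eq:push} and $z\phi=y\phi+v$, the ideal $(yH\phi,Hv)$ pushes forward to $(S,Hv)$. The ideal $(z+y,u)$ is generated as a $\ch(\cV)$-module by $u,v,z+y,\phi$, so we must push forward $z\sigma$ times these four classes. We have
$$\sigma=7\phi+(6b-11y)z+6by+y^2-6u,\qquad \phi\sigma=(u+2yH)\phi+(7z+\xi)v.$$
Hence $\pi_*\sigma=10b-2y$, $\pi_*(z\sigma)=4K$ and $\pi_*(\phi\sigma)=2\xi u+4S+28v$. Using $z(z+y)=\phi+bz+by-u$ and $z\phi=y\phi+v$, we get
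$$\pi_*(z(z+y)\sigma)=4T+2S,\qquad \pi_*(z\phi\sigma)=2y(\xi u+23v)+4yS-10Hv.$$
This proves the first assertion. By Lemma \ref{lem:tame}, the classes on $\cV_1$ supported over $\cB$ are generated by $J_1$ and the pullback of $\pi_*J_1$. This proves the second.
\end{proof}

\section{The relations from elliptic tails}\label{sec:3}

\subsection*{Cores of genus two and one}

We use Knudsen's stabilization \cite{Knu}. Given a section with ideal $\mathcal I$ through smooth points or nodes, it replaces the curve by $\Proj\Sym\mathcal I^\vee$, and it is inverse to contraction. Both constructions are local near the section, so cusps elsewhere do not affect them.

\begin{proposition}\label{prop:P1}
We have $\ch(\cP_1)=\Lambda[y,b]/(S,\ 3w(y^2+b^2))$. With $D=D_1$, the ring $\ch(\cU_1)$ is the quotient of $\ch(\cP_1)[z,D]$ by
$$D(z+y),\quad D(D+y),\quad (z-y)(z-b)+2wD,\quad yH(z-b-4D).$$
\end{proposition}

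\begin{proof}
A curve in $\Mt_2$ without separating nodes is a double cover $Y^2+f_3Y+f_6=0$ of a line. Let $\cG$ be the space of equations
$$Y^2+f_3Y+x_2f_5=0,\qquad\text{marked at }x_2=Y=0,$$
modulo $\gm^2$, where $x_1,x_2,Y$ have weights $y,b,w$. Then $\ch(\cG)=\Lambda[y,b]$. Let $Z_a\subset\cG$ be the locus where the marked point is singular but not a node. Let $Z_b\subset\cG\smallsetminus Z_a$ be the locus of curves with a bad point. By stabilization, the complement of $Z_a\cup Z_b$ is a tower over $\cP_1$.

Marking the tangent direction gives an envelope of $Z_a$ by a representation of $\gm^2$. Its class is $2yH\xi$ by \eqref{eq:ratio}, so $Z_a$ contributes the ideal $(S)$.

A curve in $Z_b$ is reduced and its $\delta$-invariants add up to at most $3$. So it has only one bad point, which is separable if $p>7$. Mark this point and its tangent direction. A unipotent change of coordinates then gives $f_3=x_1^2l_1$ and $f_5=x_1^4l_2$, with $l_1,l_2$ linear. This envelope is open in a representation, so $Z_b$ contributes only the class of its closure.

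Up to towers, $\cG$ is the universal curve over the stack of equations $Y^2+f_3Y+f_6$ modulo $\mathrm{GL}_2$. Thus $[\overline Z_b]$ is the pullback of the class of the tacnodal locus there. Let $\ell_1,\ell_2$ be the Chern roots. By \eqref{eq:ratio}, a tacnode over a given point of the line has class, up to a unit,
$$(4\ell_1-2\ell_2)(3\ell_1-\ell_2)(2\ell_1)(\ell_1+\ell_2),$$
the product of the weights of the first four coefficients of $f_6$. Its pushforward along the line is $24(\ell_1+\ell_2)(\ell_1^2+\ell_2^2)$. This gives $\ch(\cP_1)$.

The sheaf $\mathcal I^\vee$ is generated near the marked point by $1$ and $W=-(Y+f_3)/x_2$. So $\cU_1\smallsetminus D$ extends to the flat family $\cG'\to\cG$ defined by
$$x_2W^2+f_3W+f_5=0$$
in a line bundle over $\PP^1$. It is a tower over $[\PP^1/\gm^2]$, so
$$\ch(\cG')=\Lambda[y,b,z]/((z-y)(z-b)).$$

Over the envelope of $Z_b$, the substitution $W=x_1^2W'$ gives a finite envelope $x_2W'^2+l_1W'+l_2=0$ of the family. It is open in a tower over $[\PP^1/\gm^2]$. Hence $Z_b$ is tame for $\cG'$.

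Over the envelope of $Z_a$, the loci $x_2=0$ and $x_2\neq0$ of the family are both towers over $B\gm^2$. So, besides $S$, we get only the class of the component $x_2=0$. It is cut out in $\cG'$ by $x_2$, then by the coefficient of $x_1^3$ in $f_3$, and then by a discriminant. Its class is therefore $\sim(z-b)\cdot H\cdot2y$. We conclude that
$$\ch(\cU_1\smallsetminus D)=\ch(\cP_1)[z]/\big((z-y)(z-b),\ yH(z-b)\big).$$

Finally, $z$ and $D$ restrict to $-y$ on $D$. The pushforward from $D$ is split by $\pi_*$, so a class $\alpha$ that vanishes away from $D$ equals $D\,\pi_*\alpha$. Since $\pi_*z=4$ and $\pi_*z^2=2w$, the two relations above lift as stated.
\end{proof}

\begin{proposition}\label{prop:P2}
We have $\ch(\cP_2)=\Lambda[y]/(3y^3)$ and
$$\ch(\cU_2)=\ch(\cP_2)[D_1,D_2]/\big(D_1D_2,\ D_i(D_i+y),\ 3y^2(D_1-D_2)\big).$$
\end{proposition}

\begin{proof}
Take the equations \eqref{eq:weier} with $a_6=0$, marked at infinity and at $(0,0)$. They form $[\mathbb A^4/\gm]$, where $a_i$ has weight $iy$. A tower over $\cP_2$ is obtained by removing the image of the finite envelope $c\mapsto\{(Y-cX)^2=X^3\}$. Its class is $24y^3$.

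Stabilization extends $\cU_2$ to a flat family over $[\mathbb A^4/\gm]$, smooth along both sections. With $WX=-(Y+a_1X+a_3)$, the complement of the sections is
$$X^2+(a_2-a_1W-W^2)X+a_4-a_3W=0.$$
This is a representation with coordinates $X,W,a_1,a_2,a_3$. By Lemma \ref{lem:glue}, the family has Chow ring $\Lambda[y,D_1,D_2]/(D_1D_2,D_i(D_i+y))$.

Over the envelope the equation becomes $X(X-(W-c)^2)=0$. Each of the two components contains one section, and the rest of it is a representation with coordinates $c,W$. So the relations are generated by $24y^3D_i$ and the classes of the components. By \eqref{eq:ratio}, each of these two classes restricts to $12y^3$ away from the sections. Each vanishes on one section, and their sum is $24y^3$. They are therefore $12y^2(y\pm(D_1-D_2))$.
\end{proof}

\subsection*{Gluing the strata}

\begin{proposition}\label{prop:Mt}
The ring $\ch(\Mt_3)$ is the quotient of $\Lambda[y,b,u,v,\delta_1,\delta_2,\delta_3]$ by $uK$, $vK$, the classes \eqref{eq:A2}, and
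\begin{equation}\label{eq:A1}
u\delta_1,\quad u\delta_2,\quad 3u\delta_3,\quad v\delta_1,\quad v\delta_2,\quad v\delta_3,\quad w\delta_2,\quad w\delta_3,\quad y\delta_3.
\end{equation}
\end{proposition}

\begin{proof}
Put $A_0=\ch(\cP_0)$. By \eqref{eq:restr} and the computations above, the four strata have Chow rings
\begin{gather*}
A_0,\qquad A_0[\delta_1]/(u,v),\qquad A_0[\delta_1,\delta_2]/(u,v,w),\\
A_0[\delta_1,\delta_2,\delta_3]/(y,w,v,3u,u\delta_1,u\delta_2).
\end{gather*}
The gluing condition holds. The relations vanish on all strata, so they hold by Lemma \ref{lem:glue}(b). They generate by Lemma \ref{lem:glue}(c).
\end{proof}

\begin{proposition}\label{prop:Ct}
The ring $\ch(\Ct_3)$ is the quotient of $\ch(\Mt_3)[z,\theta_1,\theta_2,\theta_3]$ by $z(z+y)\sigma$, $zu\sigma$ and the following classes:
\begin{gather}
(z-y)\phi-v,\quad yH\phi;\label{eq:B1}\\
(z+y)\theta_1,\quad(z+y)\theta_2,\quad(z+y)\theta_3,\quad u\theta_1,\quad u\theta_2,\quad w\theta_2,\quad y\theta_3;\label{eq:B2}\\
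\begin{gathered}
\mu(\theta_1+y),\quad \mu\theta_2+y\theta_1e_2,\quad e_1(z-y)(z-b)+2w\mu,\\
yH\big(e_1(z-b)-4\mu\big),\quad e_2(z-y-2\theta_1)+2\theta_3;
\end{gathered}\label{eq:B3}\\
e_3(3z-4\theta_1),\quad e_3(z\delta_1-2\theta_2),\quad e_3(z^2+u).\label{eq:B4}
\end{gather}
\end{proposition}

\begin{proof}
The strata $\cC_0$ and $\cC_3$ are described in Proposition \ref{prop:P0} and Lemma \ref{lem:three}. On the others $u=v=0$, and \eqref{eq:restr} gives the following.
\begin{itemize}
\item The Chow rings of $\Theta_1,\Theta_2,\Theta_3$ are $\ch(\cP_1)[\theta_1]$, $\ch(\cP_2)[\theta_1,e_1]$ and $\Lambda[\theta_1,e_1,e_2]$. On each of them $z=-y$, $\mu=0$ and $\theta_3=\theta_1e_2$.
\item We have $\ch(\cC_1)=\ch(\cU_1)[e_1]$, with $\theta_1=D$ and $\mu=De_1$.
\item We have $\ch(\cC_2)=\ch(\cU_2)[m_1,m_2]^{\fS_2}$, where $m_i=n_i-D_i$. Here $e_j=\el_j(m_1,m_2)$, $\theta_1=D_1+D_2$, $z=y+2\theta_1$, $\theta_2=D_1m_2+D_2m_1$ and $\mu=D_1m_1+D_2m_2$.
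\end{itemize}
The gluing condition holds on all seven strata. So, to see that the relations hold, we may restrict them to the strata. On $\cC_1$ and $\cC_2$, the classes \eqref{eq:B1}, $z(z+y)\sigma$ and $zu\sigma$ vanish because they are pulled back from $\cU_0$ under pinching. Everything else follows by substituting the values above. On $\cC_2$ the fourth class in \eqref{eq:B3} becomes $6y^3e_1-6y^2(D_1-D_2)(m_1-m_2)=0$. On $\cC_3$ one uses $3h^2=h^2\delta_1=h^2\delta_2=0$, which gives $\phi=\sigma=0$ and $\mu=h\delta_1$.

Let $B$ be the ring defined by the relations. In $B$, the last relation in \eqref{eq:B3} gives $u\theta_3=w\theta_3=0$ and
$$2\mu\theta_3=e_2\mu\big(2(\theta_1+y)-(z+y)\big)=0.$$
Also $v\theta_j=(z-y)\phi\theta_j=0$, and hence $ve_j=0$. It follows that each class in the left column below kills the elements on its right, modulo the classes lower in the column.
$$
\begin{array}{l|l}
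\theta_1&z+y,\ u,\ v\\
e_1&u,\ v,\ \theta_1(\theta_1+y),\ (z-y)(z-b)+2w\theta_1,\ yH(z-b-4\theta_1)\\
\theta_2&z+y,\ u,\ v,\ w,\ \mu\\
e_2&u,\ v,\ w,\ z-y-2\theta_1\\
\theta_3&y,\ w,\ z,\ u,\ v,\ \mu\\
e_3&y,\ w,\ v,\ 3u,\ 3z-4\theta_1,\ z\delta_1-2\theta_2,\ z^2+u
\end{array}
$$
The quotient of $B$ by the whole left column is $\ch(\cU_0)$. To apply Lemma \ref{lem:glue}(c), it remains to check that the quotient of $B$ by the right side of a row and by the lower classes is the Chow ring of that stratum. For $\Theta_1,\cC_1,\Theta_2$ this is immediate from Propositions \ref{prop:P1} and \ref{prop:P2}. For $\Theta_3$ and $\cC_3$ the last relation in \eqref{eq:B3} eliminates $\theta_3$, and the claim follows, using Lemma \ref{lem:three} for $\cC_3$.

For $\cC_2$, the relations give
$$\theta_j(\theta_1+y)=0,\qquad \theta_2^2=\theta_1\theta_2e_1+y\theta_1e_2,\qquad 3y^2(\mu-\theta_2)=0.$$
So the quotient is spanned over $\ch(\cP_2)[e_1,e_2]$ by $1$, $\theta_1$ and $\mu-\theta_2$, and $3y^2$ kills the last one. They map to $1$, $D_1+D_2$ and $(D_1-D_2)(m_1-m_2)$. By Proposition \ref{prop:P2} these classes span $\ch(\cC_2)$ and satisfy no other relation.
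\end{proof}

\section{The relations from the cuspidal locus}\label{sec:4}

Let $\cZ=\Mt_3\smallsetminus\Mbar_3$. Let $\cZ_1\subset\Ct_3$ be the locus of cusps, and let $\cZ_2$ be the union of $\cZ_1$ and of all cuspidal tails. These closed substacks carry the reduced structure. We will meet the classes
\begin{equation}\label{eq:A3}
\begin{aligned}
R_2&=3\big(y^2+b^2+(y+\delta_1)^2-2u-2\delta_2\big)=3(\lambda_1^2-2\lambda_2),\\
R_3&=3\big(\delta_1(y+\delta_1)^2-\delta_2(4y+3\delta_1)+3\delta_3\big),\\
R_4&=3(y^2\delta_2+\delta_1\delta_3)
\end{aligned}
\end{equation}
on $\Mt_3$, and on $\Ct_3$ the classes
\begin{equation}\label{eq:B5}
\begin{aligned}
\zeta&=(z-\theta_1)\big(\sigma+12\theta_1(\theta_1+2y)\big),\\
\zeta_0&=3\big((y+\delta_1)^2-\delta_2\big)\theta_1-3(\delta_1+2y)\theta_2+3\theta_3,\\
\zeta_1&=3\big((\delta_1+2y)\delta_2-\delta_3\big)\theta_1+3(y^2-\delta_2)\theta_2,\\
\zeta_2&=3\delta_3(\delta_1\theta_1-\theta_2).
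\end{aligned}
\end{equation}

\subsection*{Curves with a marked cusp}

\begin{lemma}\label{lem:cusp}
We have $[\cZ_1]\sim\zeta$ and $[\cZ]\sim R_2$. The cuspidal locus of $\cP_1$ has class $\sim3(y^2+b^2)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\Ct_3$ be the singular scheme of $\pi$ with the separating nodes removed. The cusps are cut out in $\Sigma$ by a discriminant, which is a section of $\omega^2$. Its multiplicity is $1$, or $2$ if $p=2$. So $[\cZ_1]\sim\psi[\Sigma]$. We claim that
$$[\Sigma]=\sigma+12\theta_1(\theta_1+2y).$$
It suffices to check this on the strata with $k\leq2$. On $\cC_0$ it is the formula $j_*1=\sigma$. On $\Theta_k$ both sides are $12(\theta_1+y)^2=12t_1^2$. On $\cC_1$ and $\cC_2$ both sides come from $\cU_k$. They agree away from the sections by pinching, and they vanish on the sections. Their difference is thus $\sum D_i\alpha_i$, with $\alpha_i\in\ch^1(\cP_k)$ and $y\alpha_i=0$. Hence it is zero.

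Now $[\cZ]\sim\pi_*\zeta$, which restricts to $4K$ on $\cY_0$. Over $\cY_1$ and $\cY_2$, the core contributes
$$\pi_*\Big(z\sigma-12y^2\sum D_i\Big)=12\big(b^2+(2-k)y^2\big),$$
and the $i$-th tail contributes $\pi_*(12\psi^3)=12t_i^2$. Therefore $\pi_*\zeta=4R_2$. The contribution of the core for $k=1$ gives the last assertion.
\end{proof}

Let $\iota\colon\Mt_{2,1}\times\cW\to\Mt_3$ be the gluing morphism, and let $\vartheta\colon\Mt_{2,1}\times\Ct_{1,1}\to\Ct_3$ be the inclusion of the tail. Let $\rho\colon\Mt_{2,1}\to\Mt_3$ be the pinching morphism.

\begin{lemma}\label{lem:marked}
The image of $\ch(\cZ_1)$ in $\ch(\Mt_3)$ is $(R_2,R_3,R_4)$. The image of $\ch(\cZ_2)$ in $\ch(\Ct_3)$ is $(\zeta,\zeta_0,\zeta_1,\zeta_2)$.
\end{lemma}

\begin{proof}
Stratify $\Mt_{2,1}$ by $\cP_1$, $\cP_2\times\cW$ and $[\cW^2/\fS_2]$, and let $1,d_1,d_2$ be the classes of the closures. By Lemmas \ref{lem:glue} and \ref{lem:restr}, the pullback $\rho^*$ is surjective.

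Pinching identifies $\Mt_{2,1}$ with the stack of curves with a marked cusp on the core and its tangent direction; the inverse is the blow-up of the cusp. So $\Mt_{2,1}$ is an envelope of the open part of $\cZ_1$ or $\cZ_2$ where the point is a cusp on the core. This part contributes only the multiples of $[\cZ]$ and of $[\cZ_1]$ respectively.

The closed parts have envelopes $\Mt_{2,1}\times B\gm$ and $\Mt_{2,1}\times[\PP^1/\gm]$, where $\PP^1$ normalizes the cuspidal tail. The Chow rings of the sources of $\iota$ and $\vartheta$ restrict onto their Chow rings, and in both cases the envelope has class $24t^2$.

On the source of $\iota$, Lemma \ref{lem:glue} gives $y=\psi_1$ and $yd_2=0$. With $n=-y-t$ we have
$$\delta_1=n+d_1,\qquad\delta_2=nd_1+d_2,\qquad\delta_3=nd_2.$$
So its Chow ring is generated over $\ch(\Mt_3)$ by $n$, which satisfies a monic cubic equation. Hence $1,d_1,d_2$ are module generators. The same holds for the source of $\vartheta$ over $\ch(\Ct_3)$, because the marked section of the tail has class $n-\theta_1$. The formulas above give
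\begin{align*}
t^2&=(y+\delta_1)^2-\delta_2-(\delta_1+2y)d_1+d_2,\\
t^2d_1&=(\delta_1+2y)\delta_2-\delta_3+(y^2-\delta_2)d_1,\\
t^2d_2&=\delta_3(\delta_1-d_1).
\end{align*}
Now $\vartheta_*$ sends $1,d_1,d_2$ to $\theta_1,\theta_2,\theta_3$, and $\iota_*$ sends them to $\delta_1,2\delta_2,3\delta_3$. After multiplication by $3$, the three classes therefore push forward to $\zeta_0,\zeta_1,\zeta_2$ under $\vartheta$. By \eqref{eq:A1}, they push forward to $R_3$, $\delta_2R_2-R_4$ and $\delta_3R_2$ under $\iota$.
\end{proof}

\subsection*{Curves with three cusps}

Each $\cY_k$ contains exactly one point $\cT_k$ representing a curve with three cusps, and it has codimension $6$ in $\cY_k$. Its core is rational with $3-k$ cusps, and its tails are cuspidal. Cusps are separable if $p>3$, and one cusp is distinguished on $\cT_1$ and on $\cT_2$. So $\cZ_1\to\cZ$ can fail to be an envelope only over $\cT_0$ and $\cT_3$, and only if $3$ is not a unit. These two points have envelopes $B\fS_3$ and $B\Gamma$.

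\begin{proposition}\label{prop:M3}
The kernel of $\ch(\Mt_3)\to\ch(\Mbar_3)$ is $I_0=(R_2,R_3,R_4)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:marked} we may assume that $3$ is not a unit, so $p\neq3$. The ring $\ch(\Mt_3)$ restricts onto $\ch(B\fS_3)$ and $\ch(B\Gamma)$. It is therefore enough to prove that $[\cT_3]$ and $\gamma=[\overline\cT_0]$ lie in $I_0$. Since $\ch(\Mt_3)$ does not change under field extension, we may assume that $\Bbbk$ contains the cube roots of unity.

\emph{Step 1: congruences.} We have $3y^3\delta_2=0$, because $S\delta_2=12y^3\delta_2$. The elements $\delta_2R_4$ and $\delta_3(R_3-\delta_1R_2)$ give the first chain of congruences below. The elements $y^2\delta_1(\delta_1R_2-R_3)$ and $y^2\delta_2R_2$ give the second:
\begin{equation}\label{eq:cong}
\begin{gathered}
3y^2\delta_2^2\equiv-3\delta_1\delta_2\delta_3\equiv-9\delta_3^2,\\
3y^2(y^2+b^2)\delta_1^2\equiv-3y^2\delta_1^2\delta_2\equiv-6y^2\delta_2^2\pmod{I_0}.
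\end{gathered}
\end{equation}

Pulling back to $\cW^3$ shows that the class of $B\Gamma\to\cY_3$ is $24^3\delta_3^2$ up to torsion. By Lemma \ref{lem:three}, the torsion in degree $6$ is spanned by $u^3$. Restricting to the $B\fS_3$ given by three equal smooth tails shows that $u^3$ does not occur. So $[\cT_3]\sim27\delta_3^3$ in $\ch(\Mt_3)$. This lies in $I_0$ by \eqref{eq:cong}, since $y\delta_3=0$.

\emph{Step 2: moving points.} Let $G$ be a finite group, let $U$ be open in an affine space, and let $U\times BG\to\cP_k$ be representable. Since $\cP_k$ is separated, $U\times BG\to U\times\cP_k$ is proper. Its class is a pullback from $\cP_k$. Hence the class of $\{a\}\times BG\to\cP_k$ is the same for all $a\in U(\Bbbk)$.

In particular, all morphisms $\operatorname{Spec}\Bbbk\to\cP_1$ have the same class $\mathrm{pt}$, by the presentation used in Proposition \ref{prop:P1}. It is killed by $y$ and $b$. We can compute it by pushing forward a point of $\cP_2$ along the pinching map $\cP_2\to\cP_1$. Since $\ch^2(\cP_2)=\Lambda y^2$, Lemma \ref{lem:cusp} gives
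\begin{equation}\label{eq:pt}
\mathrm{pt}\in\Lambda\cdot3y^2(y^2+b^2).
\end{equation}

\emph{Step 3: the class of $\cT_0$ in $\cP_0$.} Consider the group
$$G_0=\{(\operatorname{diag}(\eta,\varepsilon,\varepsilon^{-1}),\eta^2):\eta^3=\varepsilon^3=1\}\subset\mathrm{GL}_3\times\gm,$$
and its subgroups $G_1=\{\eta=1\}$ and $G_2=\{\eta=\varepsilon\}$. Consider also the pairs
\begin{align*}
a_0&=\big(Y,\ Y^2+x_1(x_1^3+x_2^3+x_3^3)\big),\\
a_2&=\big(Y,\ Y^2+x_1x_3^3+x_2^2(x_1^2+x_1x_2+x_2^2)\big).
\end{align*}
The first defines a nodal quartic and is fixed by $G_0$. The second is fixed by $G_2$, and defines a quartic whose only singularity is a cusp.

The map $B(\ZZ/3)\to B\fS_3\to\cT_0$ lifts to $\cV^\circ$, by the description of the fibers in Proposition \ref{prop:model}. The bundle $E$ becomes the regular representation. The bundle $L$ becomes trivial, because $y$ vanishes on $B\fS_3$. So the tricuspidal curve is given by a pair $a_1$ fixed by $G_1$.

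Write $[a,G]$ for the class of the map $BG\to\cP_0$ defined by a $G$-fixed pair $a$. The pairs fixed by $G_i$ form an affine space, so Step 2 gives
$$[\cT_0]\sim[a_1,G_1]=[a_0,G_1]=3[a_0,G_0]=[a_0,G_2]=[a_2,G_2].$$
The last map factors through $\cP_1$. Let $\alpha\in\Lambda[y,b]$ represent its class there, so that $3\alpha=\mathrm{pt}$ in $\ch(\cP_1)$. The projection formula and Lemma \ref{lem:cusp} give $[\cT_0]=c_0\alpha K$ in $\ch(\cP_0)$, for some $c_0\in\Lambda$.

\emph{Step 4: conclusion.} The restriction of $\gamma$ to $\cY_k$ is supported on $\cT_k$, so it is a multiple of its class. On $\cY_1$, the class $\gamma-c_0\alpha R_2$ is thus a multiple of $\mathrm{pt}\cdot t_1^2=\mathrm{pt}\cdot\delta_1^2$. On $\cY_2$, the class $\gamma$ is a multiple of $3y^2t_1^2t_2^2=3y^2\delta_2^2$, while $3\alpha$ and \eqref{eq:pt} vanish. On $\cY_3$ it is a multiple of $\delta_3^2$ by Step 1. Lemma \ref{lem:glue}(b) now gives $c_1,c_2,c_3\in\Lambda$ with
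$$\gamma=c_0\alpha R_2+3c_1y^2(y^2+b^2)\delta_1^2+3c_2y^2\delta_2^2+c_3\delta_3^2.$$
By \eqref{eq:cong}, we get $\gamma\equiv c\,\delta_3^2$ modulo $I_0$ for some $c\in\Lambda$. Both $\gamma$ and $I_0$ vanish on $\Mbar_3$, where $\delta_3^2$ has degree $-1/(6\cdot24^3)$. Hence $c=0$.
\end{proof}

\subsection*{The universal curve over the cuspidal locus}

\begin{proposition}\label{prop:M31}
The kernel of $\ch(\Ct_3)\to\ch(\Mbar_{3,1})$ is generated by the classes \eqref{eq:A3} and \eqref{eq:B5}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:marked} and Proposition \ref{prop:M3}, it suffices to show that $\cZ$ is tame for $\cC'=\Ct_3\smallsetminus\cZ_2$. Every cycle on $\cZ\times_{\Mt_3}\cC'$ is a combination of cycles coming from $\cZ_1\times_{\Mt_3}\cC'$ and of closures of cycles lying over $\cT_0$ or $\cT_3$. So it is enough to check tameness for
$$B\fS_3,\qquad B\Gamma,\qquad \Mt_{2,1}\ \text{(via $\rho$)},\qquad\Mt_{2,1}\times B\gm\ \text{(via $\iota$)}.$$
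In the first two cases the pullback of $\cC'$ is open in a $\PP^1$-bundle on whose fibers $z$ has degree $4$. These are tame.

Let $\cC''$ be the complement of the marked section in $\Ct_{2,1}$. In the last two cases the pullback of $\cC'$ is open in $\cC''$ or in $\cC''\times B\gm$. Stratify $\cC''$ by the number of tails and the position of the point:
$$\cU_1\smallsetminus D,\quad \cP_2\times\cW',\quad (\cU_2\smallsetminus D_1)\times\cW,\quad \cW'\times\cW,\quad [\mathbb A^1\times\cW^2/\fS_2].$$
Denote the classes of the closures by $1,\theta_1',d_1-\theta_1',\theta_2',d_2-\theta_2'$. By Lemma \ref{lem:glue}(a) and Propositions \ref{prop:P1} and \ref{prop:P2}, the ring $\ch(\cC'')$ is generated over $\ch(\Mt_{2,1})$ by $\psi,\theta_1',\theta_2'$. The classes $\psi,\theta_1,\theta_2$ pull back to $\psi,\theta_1',\theta_2'$ in the case of $\rho$, and to $\psi,\theta_1',\theta_2'+n\theta_1'$ in the case of $\iota$. So both cases are tame.
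\end{proof}

\section{The Chow ring of $\Mbar_{3,1}$ and the comparison with Pernice's result}\label{sec:5}

We keep the abbreviations \eqref{eq:abbr} and $e_k=\delta_k-\theta_k$.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be any field. The Chow ring of $\Mbar_3$ with $\Lambda$-coefficients is the quotient of $\Lambda[y,b,u,v,\delta_1,\delta_2,\delta_3]$ by the following $16$ relations:
\begin{gather*}
u\delta_1,\quad u\delta_2,\quad 3u\delta_3,\quad v\delta_1,\quad v\delta_2,\quad v\delta_3,\quad w\delta_2,\quad w\delta_3,\quad y\delta_3,\\
yH\xi,\quad 3w(y^2+b^2)+(2y-9b)u+7v,\quad Hv,\quad y(\xi u+23v),\\
3\big(y^2+b^2+(y+\delta_1)^2-2u-2\delta_2\big),\\
3\big(\delta_1(y+\delta_1)^2-\delta_2(4y+3\delta_1)+3\delta_3\big),\quad 3(y^2\delta_2+\delta_1\delta_3).
\end{gather*}
The Chow ring of $\Mbar_{3,1}$ with $\Lambda$-coefficients is the quotient of $\ch(\Mbar_3)[z,\theta_1,\theta_2,\theta_3]$ by the following $21$ relations:
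\begin{gather*}
(z-y)\phi-v,\quad yH\phi,\\
(z+y)\theta_1,\quad(z+y)\theta_2,\quad(z+y)\theta_3,\quad u\theta_1,\quad u\theta_2,\quad w\theta_2,\quad y\theta_3,\\
\mu(\theta_1+y),\quad \mu\theta_2+y\theta_1e_2,\quad e_1(z-y)(z-b)+2w\mu,\\
yH\big(e_1(z-b)-4\mu\big),\quad e_2(z-y-2\theta_1)+2\theta_3,\\
e_3(3z-4\theta_1),\quad e_3(z\delta_1-2\theta_2),\quad e_3(z^2+u),\\
(z-\theta_1)\big(\sigma+12\theta_1(\theta_1+2y)\big),\\
3\big((y+\delta_1)^2-\delta_2\big)\theta_1-3(\delta_1+2y)\theta_2+3\theta_3,\\
3\big((\delta_1+2y)\delta_2-\delta_3\big)\theta_1+3(y^2-\delta_2)\theta_2,\quad 3\delta_3(\delta_1\theta_1-\theta_2).
\end{gather*}
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:Mt} and \ref{prop:M3} for $\Mbar_3$, and Propositions \ref{prop:Ct} and \ref{prop:M31} for $\Mbar_{3,1}$. Four of their relations are redundant. Indeed, modulo \eqref{eq:A1} and \eqref{eq:B2} we have $uK=uR_2$, $vK=vR_2$, $z(z+y)\sigma=(z+y)\zeta$ and $zu\sigma=u\zeta$.
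\end{proof}

\begin{corollary}
The $\Lambda[1/3]$-algebra $\ch(\Mbar_{3,1})[1/3]$ is minimally generated by the five divisor classes $\lambda_1,\kappa_1,\psi,\delta_1,\theta_1$ and the two classes $\delta_2,\theta_2$ of codimension two.
\end{corollary}

\begin{proof}
The relations $R_2$, $R_3$, the first of \eqref{eq:B1} and the last of \eqref{eq:B3} eliminate $u,\delta_3,v,\theta_3$. The only other relation of degree at most two is $(z+y)\theta_1$, which eliminates nothing.
\end{proof}

Finally, we compare with \cite{Per}, where $\delta_2$ and $\delta_3$ are denoted by $\delta_{1,1}$ and $\delta_{1,1,1}$. Mumford's formula $\kappa_1=12\lambda_1-\delta_0-\delta_1$ shows that our $H$ equals $9\lambda_1-\delta_0-3\delta_1$, the class of the hyperelliptic locus. Thus $2y=\lambda_1+H+\delta_1$, and \eqref{eq:uv} gives an invertible change of variables between Pernice's generators and ours. Modulo \eqref{eq:A1}, his classes $[\mathcal A_2]$, $[\mathcal A_3^1]$, $\delta_1^c$ and $\delta_{1,1}^c$ become $8R_2$, $2S$, $8R_3$ and $8R_4$.

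As a check on the pointed case, our polynomial ring has $5$, $18$ and $53$ monomials in degrees $1$, $2$ and $3$. In these degrees there are $0$, $2$ and $24$ products of a relation with a monomial. The differences $5$, $16$ and $29$ are the Betti numbers of $\Mbar_{3,1}$ given in \cite{GL}.

\end{document}
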